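\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{Heat traces and Hausdorff measures under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Honda, Pan and Wei conjectured that on a compact $\RCD(K,N)$ space of
Hausdorff dimension $\beta$ the heat trace, multiplied by $t^{\beta/2}$,
converges to a constant multiple of the Hausdorff measure. We prove the
conjecture for $\beta\le 2$ and disprove it for every $\beta>2$, already for
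limits of Riemannian manifolds. In particular finite volume implies Weyl's law
in essential dimension two and in no higher dimension. We determine, up to
constant factors, all the eigenvalue counting functions that occur. Finally we
show that the same threshold governs Connes' trace formula on these spaces.
\end{abstract}

\maketitle

\section{\bf Introduction}

Gromov--Hausdorff limits of Riemannian manifolds with Ricci curvature at least
$K$ and dimension at most $N$ are called Ricci limit spaces. They belong to the
larger class of $\RCD(K,N)$ metric measure spaces. A compact space $(X,d,\mu)$
in this class has a Laplacian $\Delta$ with discrete spectrum, and hence an
eigenvalue counting function and a heat trace
$$\NN(\lambda)=\#\{j:\lambda_j\le\lambda\},\qquad Z(t)=\sum_je^{-t\lambda_j}.$$
It also has two natural dimensions. One is the essential dimension $n$, the
dimension of the tangent cone at almost every point. The other is the Hausdorff
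dimension $\beta\ge n$. On a closed manifold they agree, and Weyl's law is
equivalent to
\begin{equation}\label{weyl}
\lim_{t\to0}(4\pi t)^{n/2}Z(t)=\HH^n(X).
\end{equation}

The question of what survives of \eqref{weyl} was taken up for Ricci limits by
Ding \cite{Di}, and for $\RCD$ spaces by Ambrosio, Honda and Tewodrose
\cite{AHT} and by Zhang and Zhu \cite{ZZ}. The strongest general result we know
is Theorem 4.3 of \cite{AHT}. It says that Weyl's law holds, with the Hausdorff
measure of a certain regular set $\RR^*\subset X$ as its finite coefficient, if
and only if
\begin{equation}\label{aht}
\lim_{r\to0}\int_X\frac{r^n}{\mu(B_r(x))}\,d\mu
=\int_X\lim_{r\to0}\frac{r^n}{\mu(B_r(x))}\,d\mu<\infty .
\end{equation}
This covers the noncollapsed spaces. Condition \eqref{aht} implies that
$\HH^n(\RR^*)$ is finite, but it asks for uniform integrability as well.

For collapsed spaces Pan and Wei \cite{PW} discovered that $\beta$ can exceed
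$n$. Dai, Honda, Pan and Wei \cite{DHPW} then showed that \eqref{aht} fails for
such examples. They found spaces on which $\NN(\lambda)$ is asymptotic to a
multiple of $\HH^\beta(X)\lambda^{\beta/2}$, for any $\beta>2$, and a space of
infinite area with $n=\beta=2$ on which $\NN(\lambda)$ grows like
$\lambda\log\lambda$. They conjectured \cite[Conjecture 1.5]{DHPW} that every
compact $\RCD(K,N)$ space of Hausdorff dimension $\beta$ satisfies
\begin{equation}\label{conj}
\lim_{t\to0}t^{\beta/2}Z(t)=c\,\HH^\beta(X)
\end{equation}
with a `canonical' constant $c$, the value $\HH^\beta(X)=\infty$ being allowed.

Our aim is to decide this conjecture for every $\beta$. In Section 3 we prove
(Theorem \ref{main}) that \eqref{weyl} holds on every compact $\RCD(K,N)$ space
with $n\le2$, whether or not $\HH^n(X)$ is finite. So the conjecture is true for
$\beta\le2$. The point of the proof is an alternative, established in Section 2:
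a small ball either contains a definite amount of area or is nearly one
dimensional. Balls of the first kind can be counted by their area, while the
contribution of those of the second kind decays geometrically from one scale to
the next.

In Section 4 we construct a family of Ricci limit spaces. In Section 5 we use it
to determine, up to constant factors, the counting functions of all spaces with
$0<\HH^\beta(X)<\infty$, for given $n\ge2$ and $\beta>2$ (Theorem \ref{growth}).
It follows that \eqref{conj} is false for every $\beta>2$, whatever meaning is
given to the constant. The left side can be infinite or fail to exist, and the
eigenvalues need not even have a growth exponent. This happens also when
$\beta=n\ge3$, so that finite volume does not imply \eqref{aht} in those
dimensions.

Section 6 contains the consequences for Dixmier traces.

\subsection{\bf Generalities on $\RCD$ spaces}

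Throughout, $1<N<\infty$, measures have full support, and spaces have more than
one point. We refer to \cite{AHT} for the definition of an $\RCD(K,N)$ space and
of its heat kernel $p_t(x,y)$. On a compact space
$Z(t)=\int_Xp_t(x,x)\,d\mu$. We need the following known facts.

\medskip
\noindent(R1) \cite{St} For $0<r\le R$ we have
$\mu(B_{2r}(x))\le C(K,N,R)\,\mu(B_r(x))$. Hence, for $r\le1$, a ball of radius
$ar$ contains at most $C(K,N,a)$ points at mutual distance at least $r$.

\medskip
\noindent(R2) \cite{JLZ} For $0<r\le1$ we have
$C^{-1}\le\mu(B_r(x))\,p_{r^2}(x,x)\le C$ with $C=C(K,N)$.

\medskip
\noindent(R3) \cite{St,GMS} A closed Riemannian $N$-manifold with $\Ric\ge K$ is
an $\RCD(K,N)$ space. A sequence of pointed $\RCD(K_i,N)$ spaces with $K_i\to K$
and normalised measures has a subsequence converging to an $\RCD(K,N)$ space in
the pointed measured Gromov--Hausdorff sense.

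\medskip
\noindent(R4) \cite{MN,BS} Call a point $k$-regular if its only tangent cone is
$\R^k$. There is a unique integer $n\ge1$, the essential dimension, such that
$\mu$-almost every point is $n$-regular.

\medskip
\noindent(R5) \cite[Section 3 and Theorem 4.1]{AHT} Let $v_n$ be the volume of
the unit ball of $\R^n$. Let $\RR^*$ be the set of $n$-regular points at which
$\theta(x)=\lim_{r\to0}\mu(B_r(x))/(v_nr^n)$ exists and lies in $(0,\infty)$.
Then $\mu(X\setminus\RR^*)=0$, the restriction $\nu$ of $\HH^n$ to $\RR^*$ equals
$\theta^{-1}\mu$, and
$$\lim_{t\to0}(4\pi t)^{n/2}p_t(x,x)=\theta(x)^{-1},\qquad x\in\RR^*.$$
In particular $\HH^n(X)>0$.

\medskip
\noindent(R6) \cite{KL} If $n=1$ then $X$ is isometric to a line, a half line, an
interval or a circle. Away from the end points $\mu$ has a continuous positive
density.

\medskip
\noindent(R7) \cite[Proposition 1.4]{BPS} Given $\delta>0$ there is
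$\varepsilon=\varepsilon(N,\delta)>0$ with the following property. Suppose that
$r^2|K|\le\varepsilon$ and that $(X,d/r,x)$, with its normalised measure, is
within $\varepsilon$ of $\R^k$ in the pointed measured Gromov--Hausdorff
distance. Then there are harmonic $C(N)$-Lipschitz functions $u_1,\dots,u_k$ on
$B_{5r}(x)$ with
$$\int_{B_{5r}(x)}|\nabla u_a\cdot\nabla u_b-\delta_{ab}|\,d\mu
\le\delta\,\mu(B_{5r}(x))\qquad\text{for all }a,b.$$

\subsection{\bf Notation}

Balls are open, and $S_r$ is the open $r$-neighbourhood of a set $S$. A set is
$r$-separated if distinct points of it are at distance at least $r$. We write
$P(S,r)$ for the largest cardinality of an $r$-separated subset of $S$. The balls
of radius $r$ about the points of a largest such subset cover $S$. We put
$$q(S,r)=r^2P(S,r).$$
Hausdorff measures are normalised so that $\HH^n$ is Lebesgue measure on $\R^n$,
and $\HH^\beta_\infty$ is the corresponding Hausdorff content. It has the same
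null sets as $\HH^\beta$. The area of a planar set $E$ is $|E|$. The relation
$f\asymp g$ means that $f/g$ lies between two positive constants.

\section{\bf Preliminary results}

In this section and the next, $X$ is a compact $\RCD(K,N)$ space. We begin with
a standard consequence of the Gaussian bounds.

\begin{lemma}\label{pack}
For every Borel set $S\subset X$ and $0<r\le1$,
\begin{equation}\label{local}
\int_Sp_{r^2}(x,x)\,d\mu\le C(K,N)\,P(S,r).
\end{equation}
Moreover
$$\NN(\lambda)\asymp Z(1/\lambda)\asymp P(X,\lambda^{-1/2}),\qquad\lambda\ge1,$$
with constants depending only on $K$, $N$ and an upper bound for the diameter.
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a largest $r$-separated subset of $S$. By (R1) and (R2),
$p_{r^2}(x,x)\asymp1/\mu(B_r(x_i))$ on $B_r(x_i)$. These balls cover $S$, which
gives \eqref{local}. The balls $B_{r/2}(x_i)$ are disjoint, so for $S=X$ we also
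get $Z(r^2)\asymp P(X,r)$.

By (R1) there is therefore $D=D(K,N)\ge1$ with $Z(t/2)\le DZ(t)$ for $t\le1$.
Put $a=2\log(2D)$. For $t\le 1$,
$$Z(t)\le\NN(a/t)+e^{-a/2}Z(t/2)\le\NN(a/t)+\tfrac12Z(t).$$
Hence $\NN(\lambda)\ge\frac12Z(a/\lambda)\ge cZ(1/\lambda)$ for $\lambda\ge a$.
For $1\le\lambda\le a$ we have $\NN(\lambda)\ge1$, while $Z(1/\lambda)$ is bounded
in terms of $K$, $N$ and the diameter. The inequality
$\NN(\lambda)\le eZ(1/\lambda)$ is trivial.
\end{proof}

On a collapsed space the measure $\mu$ of a set does not control its area
uniformly. The next lemma supplies the lower bound on area that we need. Its
proof adapts Serre's use of the Monge--Amp\`ere equation to estimate the
determinant of a divergence free positive tensor \cite{Se}.

\begin{lemma}\label{MA}
Let $u=(u_1,u_2):B_{2r}(x)\to\R^2$ be a $\Lambda$-Lipschitz map with harmonic
components, and let $G_{ab}=\nabla u_a\cdot\nabla u_b$. For every compact set
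$E\subset B_r(x)$,
$$\int_E\sqrt{\det G}\,d\mu\le\frac{2\Lambda}{r}\,|u(E)|^{1/2}\,\mu(B_{2r}(x)).$$
\end{lemma}

\begin{proof}
Choose a disc $D_R$ centred at the origin which contains the image of $u$, and
let $A>|u(E)|$. As $u(E)$ is compact, there is a smooth positive function $\eta$
on $\overline{D_{3R}}$ with $\eta\ge1$ on $u(E)$ and $\int\eta\le A$. By
\cite{CNS} there is a convex function $\phi\in C^\infty(\overline{D_{3R}})$ with
$$\det D^2\phi=\eta\ \text{ in }D_{3R},\qquad\phi=0\ \text{ on }\partial D_{3R}.$$
Let $M=-\min\phi$. If $|\xi|<M/(6R)$ then $\phi(z)-\xi\cdot z$ has an interior
minimum, so $\xi$ is a value of $\nabla\phi$. Hence $\pi(M/6R)^2\le A$. By
convexity
$$|\nabla\phi|\le\frac{M}{2R}\le2\sqrt A\quad\text{on }D_R .$$

Let $0\le\chi\le1$ be a $(2/r)$-Lipschitz function which equals $1$ on $B_r(x)$
and vanishes outside $B_{3r/2}(x)$. Test the equation $\Delta u_a=0$ with the
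Lipschitz function $\chi\,(\partial_a\phi)\circ u$ and sum over $a$. The chain
rule gives
$$\int\chi\sum_{a,b}(\partial_a\partial_b\phi)(u)\,G_{ab}\,d\mu
=-\int\nabla\chi\cdot\nabla(\phi\circ u)\,d\mu
\le\frac{4\Lambda\sqrt A}{r}\,\mu(B_{2r}(x)).$$
Both matrices on the left are positive semidefinite. By the inequality of the
arithmetic and geometric means the sum is at least $2\sqrt{\eta(u)\det G}$. So the
left side is at least $2\int_E\sqrt{\det G}\,d\mu$. Now let $A$ decrease to
$|u(E)|$.
\end{proof}

\begin{prop}\label{alt}
There are $c>0$ and $0<r_0\le1$, depending on $X$, such that for all $x\in X$ and
$0<r\le r_0$ at least one of the following holds:\\
(i) $\HH^2_\infty(\RR^*\cap B_r(x))\ge cr^2$,\\
(ii) $P(B_r(x),r/10)\le50$.
\end{prop}

\begin{proof}
Suppose not. Then there are points $x_i$ and radii $r_i\to0$ for which (ii) fails
and
\begin{equation}\label{small}
r_i^{-2}\,\HH^2_\infty(\RR^*\cap B_{r_i}(x_i))\to0 .
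\end{equation}
Let $X_i$ be $X$ with the distance $d/r_i$ and the normalised measure $\mu_i$. By
(R3) we may assume that $(X_i,x_i)$ converges to an $\RCD(0,N)$ space $(Y,y)$.
The closed unit ball about $y$ contains a $\frac1{10}$-separated set of $51$
points. In the spaces listed in (R6) such a set has at most $21$ points. So $Y$
has essential dimension $k\ge2$.

Choose a $k$-regular point $z\in B_{1/2}(y)$ and points $z_i\in X_i$ converging to
$z$. From now on balls and contents refer to $X_i$, and $i$ is large. By (R1) we
can fix $\delta=\delta(N)$ so that
$$16\,\delta\,\mu_i(B_{5s}(z_i))\le\tfrac14\mu_i(B_s(z_i)),\qquad s\le1 .$$
Let $\varepsilon$ be given by (R7). Fix $s<1/20$ so small that $Y$, pointed at $z$
and rescaled by $1/s$, is within $\varepsilon/2$ of $\R^k$. Then (R7) applies to
the ball $B_{5s}(z_i)\subset B_1(x_i)$. Let $u$ consist of the first two of the
resulting functions.

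By Chebyshev's inequality, $|G_{ab}-\delta_{ab}|\le\frac14$ for all $a,b$ outside
a set of measure at most $\frac14\mu_i(B_s(z_i))$. Where this holds,
$\det G\ge\frac12$. Since $\RR^*$ has full measure, there is a compact set
$E\subset\RR^*\cap B_s(z_i)$ with $\mu_i(E)\ge\frac12\mu_i(B_s(z_i))$ on which
$\det G\ge\frac12$. Lemma \ref{MA} and (R1) give $|u(E)|\ge c(N)s^2$. As $u$ is
$C(N)$-Lipschitz, $\HH^2_\infty(E)\ge c'(N)s^2$. This contradicts \eqref{small}.
\end{proof}

\begin{lemma}\label{rec}
There is a constant $C$, depending only on $X$, such that for all $S\subset X$
and $0<r'\le r\le r_0$,
$$q(S,r/10)\le\tfrac12\,q(S,r)+C\min\{\HH^2(\RR^*\cap S_r),\ q(X,r')\}.$$
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a largest $r$-separated subset of $S$. Call $B_r(x_i)$ thick if
it satisfies (i) of Proposition \ref{alt}, and let $T$ be the number of thick
balls. An $r/10$-separated set has at most $50$ points in each of the other
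balls, and by (R1) it has boundedly many in each thick ball. Hence
$$q(S,r/10)\le\tfrac12\,q(S,r)+Cr^2T.$$

By (R1) the balls $B_{2r}(x_i)$ have bounded overlap. Summing (i) over the thick
balls therefore gives $r^2T\le C\HH^2(\RR^*\cap S_r)$.

Next let $W$ be a largest $r'$-separated subset of $X$. The ball $B_r(x_i)$ is
covered by the balls of radius $r'$ about the points of $W\cap B_{2r}(x_i)$. If
it is thick, there are at least $cr^2/(\pi r'^2)$ such points. Summing again
gives $r^2T\le Cq(X,r')$.
\end{proof}

\section{\bf The heat trace and the Hausdorff measure}

By (R5) and Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{t\to0}(4\pi t)^{n/2}Z(t)\ge\nu(X),
\end{equation}
as was observed in \cite{AHT}. To obtain \eqref{weyl} we must show that no part of
the heat trace concentrates on sets of small measure, and that $X\setminus\RR^*$
carries no Hausdorff measure. One covering estimate does both.

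\begin{thm}\label{main}
Let $X$ be a compact $\RCD(K,N)$ space of essential dimension $n\le2$. Then, with
limits taken in $(0,\infty]$,
$$\lim_{t\to0}(4\pi t)^{n/2}Z(t)=\HH^n(X),\qquad
\lim_{\lambda\to\infty}\frac{\NN(\lambda)}{\lambda^{n/2}}
=\frac{v_n}{(2\pi)^n}\,\HH^n(X).$$
If $\HH^n(\RR^*)<\infty$, then $\HH^n(X\setminus\RR^*)=0$ and the measures
$(4\pi t)^{n/2}p_t(x,x)\,\mu$ converge to $\HH^n$ in total variation.
\end{thm}

\begin{proof}
If $\nu(X)=\infty$, both limits are infinite by \eqref{fatou} and Lemma
\ref{pack}, and so is $\HH^n(X)$. So assume that $\nu(X)<\infty$, and first let
$n=2$.

Fix $0<\varepsilon<\nu(X)$. As $b\downarrow0$, the Borel sets
$$\{x\in\RR^*:\ \mu(B_r(x))\ge br^2\text{ for all }r\le1\}$$
increase to $\RR^*$. Hence one of them contains a compact set $Q$ with
$\nu(X\setminus Q)<\varepsilon$. In what follows $C$ depends on $X$, but not on
$\varepsilon$, $b$ or $Q$. By (R1),
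\begin{equation}\label{near}
\mu(B_{r/20}(x))\ge C^{-1}br^2,\qquad x\in Q_r,\quad r\le1 .
\end{equation}
Thus $r^2p_{r^2}(x,x)\le C/b$ on $Q_r$ by (R2). Since $\mu(Q_r\setminus Q)\to0$,
dominated convergence and (R5) give
\begin{equation}\label{good}
\lim_{r\to0}4\pi r^2\int_{Q_r}p_{r^2}(x,x)\,d\mu=\nu(Q).
\end{equation}

To treat the rest of $X$, put $a(r)=q(X\setminus Q_r,r)$. Then
$$a(r/10)\le q(X\setminus Q_r,r/10)+q(Q_r\setminus Q_{r/10},r/10).$$
The $r$-neighbourhood of $X\setminus Q_r$ does not meet $Q$. So by Lemma
\ref{rec} the first term on the right is at most $\frac12a(r)+C\varepsilon$.

For the second term, take an $r/10$-separated subset of $Q_r\setminus Q_{r/10}$.
The balls of radius $r/20$ about its points are disjoint and lie in
$Q_{2r}\setminus Q$. By \eqref{near} the second term is at most
$Cb^{-1}\mu(Q_{2r}\setminus Q)$, which tends to zero. Therefore
$$a(r/10)\le\tfrac12a(r)+C\varepsilon+o(1),\qquad r\to0 .$$
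The function $a$ is bounded on compact subintervals of $(0,r_0]$, so iteration
yields
\begin{equation}\label{far}
\limsup_{r\to0}a(r)\le2C\varepsilon .
\end{equation}

Combining \eqref{local}, \eqref{good} and \eqref{far} we get
$$\limsup_{t\to0}|4\pi tZ(t)-\nu(X)|\le C\varepsilon .$$
Next, for $r\le s$ the set $X\setminus Q_s$ is covered by $a(r)/r^2$ balls of
radius $r$. By \eqref{far}, $\HH^2(X\setminus Q_s)\le C\varepsilon$. Letting
$s\to0$ gives
$$\HH^2(X\setminus\RR^*)\le\HH^2(X\setminus Q)\le C\varepsilon .$$
Since $\varepsilon$ was arbitrary, $4\pi tZ(t)\to\nu(X)=\HH^2(X)$.

If $n=1$, then by (R6) $X$ is an interval or a circle and $\RR^*$ contains
everything but the end points. Let $Q$ be the complement of the
$\varepsilon$-neighbourhood of the end points. On $Q$ the function
$rp_{r^2}(x,x)$ is bounded, so dominated convergence applies there. On the
complement we use \eqref{local} and the bound
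$rP(X\setminus Q,r)\le2\varepsilon+2r$. This gives
$(4\pi t)^{1/2}Z(t)\to\HH^1(X)$.

In both cases the assertion about $\NN$ follows from Karamata's Tauberian theorem.
Convergence in total variation follows from (R5) and Scheff\'e's lemma.
\end{proof}

\begin{cor}
The conjecture \eqref{conj} holds, with $c=(4\pi)^{-\beta/2}$, on every compact
$\RCD(K,N)$ space of Hausdorff dimension $\beta\le2$.
\end{cor}

\begin{proof}
By (R5) we have $n\le\beta\le2$, and by (R6) $n=1$ implies $\beta=1$. So
$\beta=n$ and Theorem \ref{main} applies.
\end{proof}

Lemma \ref{rec} also restricts the growth of $\NN$ in every dimension. We shall
see in Section 5 that there are no restrictions beyond the following ones.

\begin{prop}\label{nec}
Let $X$ have essential dimension $n\ge2$. There is $L\ge1$ such that $f=\NN$
satisfies
\begin{equation}\label{two}
f(4\lambda)\le Lf(\lambda),\qquad
\frac{f(\lambda)}{\lambda}\le L\,\frac{f(\lambda')}{\lambda'},
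\qquad1\le\lambda\le\lambda' .
\end{equation}
If $\HH^\beta(X)>0$, then after enlarging $L$ we also have
\begin{equation}\label{three}
f(\lambda)\ge L^{-1}\lambda^{\beta/2},\qquad\lambda\ge1 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{pack} we may replace $\NN(\lambda)$ by $P(X,\lambda^{-1/2})$. The
first inequality in \eqref{two} then follows from (R1), and \eqref{three} follows
from $\HH^\beta_\infty(X)\le Cr^\beta P(X,r)$.

It remains to show that $q(X,r)\le Cq(X,r')$ for $r'\le r\le1$. Let $M$ be the
supremum of $q(X,\cdot)$ on $[r_0/10,1]$. If $r\le r_0/10$, apply Lemma \ref{rec}
with $S=X$ at the radii $10r,100r,\dots$ that do not exceed $r_0$. In all cases we
get $q(X,r)\le M+2Cq(X,r')$. Finally $q(X,r')\ge\HH^2_\infty(X)/\pi$, and this is
positive because $\HH^n(X)>0$ and $n\ge2$.
\end{proof}

\section{\bf A family of Ricci limit spaces}

Our spaces are limits of multiply warped products. The collapsing sphere and its
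warping function are those of Pan and Wei \cite{PW}, and a compact version was
given by Pan \cite{P}. The rapidly shrinking fibre is modelled on the horns of
Cheeger and Colding \cite[Example 8.77]{CC}. The additional freedom that we use is
that the coefficient $h$ below may depend arbitrarily on the circle variable,
because no derivative in that variable enters the Ricci curvature.

Fix an integer $n\ge2$ and a real number $\alpha\ge2$. Let $a_j\ge0$, $j\ge0$, be
smooth functions on $\T=\R/\mathbb Z$ such that
\begin{equation}\label{sum}
\sum_j2^{-\alpha j}\|a_j\|_{C^l}<\infty\qquad\text{for every }l,
\end{equation}
and put $A=\sum_j2^{-\alpha j}\|a_j\|_\infty$. For $0<\rho<\pi$ we write
$s=\sin\rho$, and we define
$$\psi(s)=(1+s^2)^{-\alpha/2},\qquad
h(\rho,y)=1+\sum_{j\ge0}a_j(y)\,\psi(2^js).$$
The function $h$ is smooth on $(0,\pi)\times\T$, is nonincreasing in $s$, and
satisfies
\begin{equation}\label{hbound}
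1\le h\le(1+A)s^{-\alpha}.
\end{equation}
Let $\Sigma$ be a point if $n=2$, the interval $[0,\pi]$ if $n=3$, and the unit
sphere $S^{n-2}$ if $n\ge4$. Let $X$ be the metric completion of
$$U=(0,\pi)\times\T\times\Sigma,\qquad
g=d\rho^2+h^2dy^2+\kappa^2s^{2\alpha}g_\Sigma .$$

\begin{prop}\label{limit}
There are $0<\kappa\le1$ and $N$, depending only on $n$ and $\alpha$, such that
$X$ is compact and is a Gromov--Hausdorff limit of closed Riemannian $N$-manifolds
with $\Ric\ge-\alpha$. With any limit of their normalised volume measures, $X$ is
an $\RCD(-\alpha,N)$ space of essential dimension $n$. Its diameter is at most
$2\pi+1+A$.
\end{prop}

\begin{proof}
Let $J\ge0$ and $\varepsilon=2^{-J}$. Define $h_J$ like $h$, with the sum
restricted to $j\le J$, and put
$$w(\rho)=\kappa(s^2+\varepsilon^2)^{\alpha/2},\qquad
\varphi(\rho)=s\,(1+s^2/\varepsilon^2)^{-1/4},\qquad
\tau=\frac{s^2}{s^2+\varepsilon^2},\qquad\xi=\cot\rho .$$
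We first estimate the derivatives of these functions. A prime denotes
$\partial_\rho$. For a positive function $V$ of $s$,
$$\frac{V'}{V}=\xi\,\frac{sV_s}{V},\qquad
\frac{V''}{V}=\xi^2\,\frac{s^2V_{ss}}{V}-\frac{sV_s}{V}.$$
With $\tau_j=s^2/(s^2+4^{-j})$, direct calculation gives
$$\begin{array}{c|c|c}
V&sV_s/V&s^2V_{ss}/V\\ \hline
\psi(2^js)&-\alpha\tau_j&\alpha\tau_j((\alpha+2)\tau_j-1)\\
w&\alpha\tau&\alpha\tau(1+(\alpha-2)\tau)\\
\varphi&1-\tau/2&-\frac32\tau+\frac54\tau^2 .
\end{array}$$
Put $b=-s\,\partial_sh_J/h_J$. Since $\tau_j\le\tau\le1$ for $j\le J$, we have
$0\le b\le\alpha\tau$ and
\begin{align*}
h_J'/h_J&=-b\,\xi,& h_J''/h_J&\le(\alpha+1)b\,\xi^2+\alpha,\\
w'/w&=\alpha\tau\xi,& w''/w&\le\alpha^2\tau\xi^2,\\
\varphi'/\varphi&=(1-\tau/2)\xi,&
\varphi''/\varphi&\le-\tfrac14\tau\xi^2-\tfrac12 .
\end{align*}
Moreover $|\varphi'|\le\varphi/s=(1-\tau)^{1/4}$, so that
$$\frac{1-\varphi'^2}{\varphi^2}\ge\frac{\tau}{2s^2}.$$
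The function $\varphi$ is odd about $0$ and about $\pi$, with derivative $\pm1$
there. Hence $d\rho^2+\varphi^2g_{S^m}$ is a smooth metric on $S^{m+1}$ for every
$m\ge1$. Note also that $\varphi\le\sqrt\varepsilon$.

If $n\ne3$, let $\Sigma_J=\Sigma$. If $n=3$, let $\Sigma_J$ be $S^2$ with the
metric just described for $m=1$. This sphere has curvature
$-\varphi''/\varphi\ge\frac12$, and it collapses to $[0,\pi]$ as $J\to\infty$. Thus
$\Sigma_J$ has diameter at most $\pi$, and it has $\Ric\ge\frac12$ when $n\ge3$.
Let $k=\dim\Sigma_J$. As $h_J$ and $w$ are smooth positive functions of $(s^2,y)$,
$$g_J=d\rho^2+h_J^2dy^2+w^2g_{\Sigma_J}+\varphi^2g_{S^m}$$
is a smooth metric on the closed manifold
$M_J=S^{m+1}\times\T\times\Sigma_J$ of dimension $N=m+k+2$.

The base metric $d\rho^2+h_J^2dy^2$ has curvature $-h_J''/h_J$. The Hessian of a
function $V(\rho)$ on the base is $V''d\rho^2+V'h_J'h_J\,dy^2$. So the warped
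product formulas show that the Ricci tensor of $g_J$ has no mixed terms, and that
its values on unit vectors in the four directions are
\begin{align*}
R_\rho&=-\frac{h_J''}{h_J}-k\frac{w''}{w}-m\frac{\varphi''}{\varphi},\\
R_y&=-\frac{h_J''}{h_J}
-\frac{h_J'}{h_J}\Big(k\frac{w'}{w}+m\frac{\varphi'}{\varphi}\Big),\\
R_{S^m}&=(m-1)\frac{1-\varphi'^2}{\varphi^2}-\frac{\varphi''}{\varphi}
-\frac{\varphi'}{\varphi}\Big(\frac{h_J'}{h_J}+k\frac{w'}{w}\Big),\\
R_\Sigma&\ge\frac1{2w^2}-\frac{w''}{w}
-\frac{w'}{w}\Big(\frac{h_J'}{h_J}+(k-1)\frac{w'}{w}
+m\frac{\varphi'}{\varphi}\Big).
\end{align*}
The last line is absent when $n=2$. Inserting our estimates gives
\begin{align*}
R_\rho&\ge\tau\xi^2\big(m/4-\alpha(\alpha+1)-k\alpha^2\big)-\alpha,\\
R_y&\ge b\,\xi^2\big(m/2-\alpha-1\big)-\alpha,\\
R_{S^m}&\ge\tau s^{-2}\big((m-1)/2-k\alpha\big),\\
R_\Sigma&\ge(s^2+\varepsilon^2)^{-1}
\big(2^{-\alpha}\kappa^{-2}-k\alpha^2-m\alpha\big).
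\end{align*}
For $R_\Sigma$ we used $\tau\xi^2\le(s^2+\varepsilon^2)^{-1}$ and
$w^2\le2^{\alpha-1}\kappa^2(s^2+\varepsilon^2)$. Choose first an integer
$m\ge4(\alpha(\alpha+1)+k\alpha^2)$ and then $\kappa$ with
$2^\alpha\kappa^2(k\alpha^2+m\alpha)=1$. Then $\Ric(g_J)\ge-\alpha$ for all $J$.

We turn to convergence. Let $M_J^\delta$ and $U^\delta$ be the regions
$\delta\le\rho\le\pi-\delta$, each with its own length metric. Suppose that a path
joins two points of $M_J^\delta$ and leaves this region. Replace its coordinate
$\rho$ by the nearest point of $[\delta,\pi-\delta]$. This does not lengthen its
projection to the base, since $h_J$ is nonincreasing in $s$. Keep the fibre
coordinates constant except for a single move, made when $\rho$ is $\delta$ or
$\pi-\delta$. The new path lies in $M_J^\delta$, and its length exceeds that of the
old one by at most $\pi(w(\delta)+\sqrt\varepsilon)$.

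As $M_J^\delta$ is $\delta$-dense in $M_J$, the Gromov--Hausdorff distance between
them is at most $\delta+\pi(w(\delta)+\sqrt\varepsilon)$. The same argument shows
that $X$ is compact and is within $\delta+\pi\delta^\alpha$ of $U^\delta$. For
fixed $\delta$ we have $M_J^\delta\to U^\delta$, because $h_J\to h$ and
$w\to\kappa s^\alpha$ uniformly there and the fibres warped by $\varphi$ shrink to
points. Letting $\delta\to0$ gives $M_J\to X$.

By (R3), $X$ with a limit measure is an $\RCD(-\alpha,N)$ space. It has a nonempty
open subset which is locally isometric to a smooth $n$-manifold. That subset has
positive measure, so the essential dimension is $n$. The diameter bound is
obtained by joining points through the level $\rho=\pi/2$.
\end{proof}

By Lemma \ref{pack} there is no need to identify the limit measure. The order of
growth of the eigenvalues can be read off from the distance.

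\begin{lemma}\label{count}
Put $A_j=2^{-j}\int_\T a_j$ and
$$\Theta_J=1+\sum_{j\le J}A_j,\qquad
\Theta_J'=\sum_{j>J}2^{-(\alpha-1)(j-J)}A_j .$$
Then for $J\ge0$, with constants depending only on $n$, $\alpha$ and an upper
bound for $A$,
$$c\,4^J\Theta_J\le P(X,2^{-J})\le C\big(4^J(\Theta_J+\Theta_J')+2^{nJ}\big).$$
\end{lemma}

\begin{proof}
Let $r=2^{-J}$, and let $\rho_i=ir$ and $s_i=\sin\rho_i$ for $1\le i\le\pi/(2r)$.
Then $s_i\asymp ir$. It follows that
$$\sum_i\psi(2^js_i)\asymp2^{J-j}\quad(j\le J),\qquad
\sum_i\psi(2^js_i)\le C2^{-\alpha(j-J)}\quad(j>J).$$
Hence the lengths $H_i=\int_\T h(\rho_i,y)\,dy\ge1$ satisfy
\begin{equation}\label{lengths}
c\,\Theta_J\le r\sum_iH_i\le C(\Theta_J+\Theta_J').
\end{equation}

Every point of $X$ is within $r$ of a level $\rho=\rho_i$ or $\rho=\pi-\rho_i$.
Such a level has an $r$-dense subset with at most
$$C\,\frac{H_i}{r}\Big(1+(s_i^\alpha/r)^{n-2}\Big)$$
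points. If $n\ge3$ then $H_is_i^{\alpha(n-2)}\le1+A$ by \eqref{hbound}. So for all
$n\ge2$ there is a $2r$-dense subset of $X$ with at most
$Cr^{-1}\sum_iH_i+Cr^{-n}$ points. The upper bound follows from \eqref{lengths} and
(R1).

For the lower bound fix $z\in\Sigma$. On each circle
$\{\rho_i\}\times\T\times\{z\}$ choose $\lfloor H_i/r\rfloor$ points, equally spaced
in arc length. Points on different circles are at distance at least $r$. A path of
length less than $r/2$ which starts on the $i$-th circle stays where
$s\le\frac32s_i$, and there $h(\rho,y)\ge(2/3)^\alpha h(\rho_i,y)$. If it joins two
of the chosen points, its length is therefore at least $(2/3)^\alpha r$. We have
found a $(2/3)^\alpha r$-separated set with at least $\frac1{2r}\sum_iH_i$ points.
The lower bound follows from \eqref{lengths} and (R1).
\end{proof}

\section{\bf The case $\beta>2$}

We now choose the coefficients $a_j$ as a sum of two terms. The first is constant
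in $y$ and fixes the Hausdorff dimension. The second fixes the growth of the
eigenvalues. It concentrates at a single value of $y$, so that the Hausdorff
measure of the boundary does not detect it.

\begin{thm}\label{growth}
Let $n\ge2$ be an integer, let $\beta\ge n$ with $\beta>2$, and let
$f:[1,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.\\
(i) For some $K$ and $N$ there is a compact $\RCD(K,N)$ space of essential
dimension $n$ with $0<\HH^\beta(X)<\infty$ and $\NN\asymp f$.\\
(ii) There is a compact Ricci limit space with these properties.\\
(iii) The function $f$ satisfies \eqref{two} and \eqref{three} for some $L\ge1$.

If (iii) holds and $f(1)\le L$, the space in (ii) can be chosen so that
$$\NN(\lambda)\asymp Z(1/\lambda)\asymp f(\lambda),\qquad\HH^\beta(X)\asymp1,$$
where the implied constants, as well as $K$ and $N$, depend only on $n$, $\beta$
and $L$.
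\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{nec}. Assume
(iii), with $L$ enlarged if necessary so that $f(1)\le L$. All constants below
depend only on $n$, $\beta$ and $L$.

Put $F_{-1}=0$ and $F_j=\max_{0\le i\le j}4^{-i}f(4^i)$. For $j\ge0$,
\begin{equation}\label{F}
F_j\asymp4^{-j}f(4^j),\qquad F_j\le F_{j+1}\le LF_j,\qquad
F_j\ge L^{-1}2^{(\beta-2)j}.
\end{equation}
Choose $\alpha\ge\beta$ with $2^{\alpha-2}\ge L$. Let $\gamma=\beta$ if $\beta>n$,
and let $\gamma=2$ if $\beta=n$. Fix a smooth probability density $\chi$ supported
in $(0,1)$, and put $\chi_j(y)=(j+1)\chi((j+1)y)$ for $0\le y<1$. Define
\begin{equation}\label{aj}
a_j(y)=2^{(\gamma-1)j}+2^j(F_j-F_{j-1})\,\chi_j(y).
\end{equation}
Since $F_j\le L^{j+1}$, we have
$2^{-\alpha j}\|a_j\|_{C^l}\le C_l(j+1)^{l+1}2^{-j}$. So \eqref{sum} holds and
$A\le C$. Let $X$ be the space of Proposition \ref{limit}.

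We first compute the growth of the eigenvalues. Here
$A_j=2^{(\gamma-2)j}+F_j-F_{j-1}$. As $\gamma\le\beta$ and $\beta>2$, \eqref{F} gives
$$F_J\le\Theta_J\le F_J+C2^{(\beta-2)J}\le CF_J .$$
For $j>J$ we have $A_j\le CF_j\le CL^{j-J}F_J$, and so $\Theta_J'\le CF_J$. Finally
$2^{nJ}\le2^{\beta J}\le L4^JF_J$. Lemma \ref{count} now shows that
$P(X,2^{-J})\asymp f(4^J)$. By monotonicity, \eqref{two} and Lemma \ref{pack},
$$\NN(\lambda)\asymp Z(1/\lambda)\asymp f(\lambda),\qquad\lambda\ge1 .$$

It remains to compute the Hausdorff measure. As $\rho\to0$, the point
$(\rho,y,z)$ converges in $X$ to a point $\zeta(y)$ which does not depend on $z$.
Passing through the level $\rho=\delta$ shows that, for $\rho\le\delta\le1$,
$$d\big((\rho,y',z),\zeta(y)\big)\le C\delta+C\delta^{-\alpha}|y-y'| .$$
Therefore $X\setminus U$ consists of the curve $\zeta(\T)$ and its mirror image at
$\rho=\pi$. We claim that
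\begin{equation}\label{bdry}
\HH^\gamma(\zeta(\T))\asymp1 .
\end{equation}

Since $0<\gamma-1<\alpha$, we have
$\sum_j2^{(\gamma-1)j}\psi(2^js)\asymp s^{1-\gamma}$. Hence $h\ge cs^{1-\gamma}$
everywhere. A path of length $\ell$ from $(\rho,y,z)$ to $(\rho,y',z)$ stays where
$s\le\rho+\ell$, so $\ell\ge c(\rho+\ell)^{1-\gamma}|y-y'|$. Letting $\rho\to0$ we get
$$d(\zeta(y),\zeta(y'))\ge c\,|y-y'|^{1/\gamma}.$$
Now let $I\subset\T\setminus\{0\}$ be a compact arc. Only finitely many $\chi_j$ are
nonzero on $I$. So $h\le Cs^{1-\gamma}$ for $y\in I$ and all sufficiently small $s$,
with $C$ independent of $I$. Passing through the level $\rho=|y-y'|^{1/\gamma}$
gives
$$d(\zeta(y),\zeta(y'))\le C\,|y-y'|^{1/\gamma}$$
for all sufficiently close $y,y'\in I$. Thus $\HH^\gamma(\zeta(I))$ is comparable to
the length of $I$, uniformly in $I$. This proves \eqref{bdry}.

If $\beta>n$, then $\HH^\beta(U)=0$ and $\gamma=\beta$, so $\HH^\beta(X)\asymp1$. If
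$\beta=n$, then $n\ge3$ and $\gamma=2$, so $\HH^n(X\setminus U)=0$. In this case
$\HH^n(X)$ is the Riemannian volume of $U$. That is a constant times
$\iint h\,s^{\alpha(n-2)}\,d\rho\,dy$, which is $\asymp1$ by \eqref{hbound}.
\end{proof}

\begin{cor}\label{false}
Let $\beta>2$ and let $n$ be an integer with $2\le n\le\beta$. Each of the
following occurs on some compact Ricci limit space of essential dimension $n$ with
$0<\HH^\beta(X)<\infty$.\\
(i) For any prescribed $\beta\le d_-\le d_+<\infty$,
$$\liminf_{\lambda\to\infty}\frac{2\log\NN(\lambda)}{\log\lambda}=d_-,\qquad
\limsup_{\lambda\to\infty}\frac{2\log\NN(\lambda)}{\log\lambda}=d_+ .$$
When $d_->\beta$, this gives $t^{\beta/2}Z(t)\to\infty$.\\
(ii) As $t\to0$, the function $t^{\beta/2}Z(t)$ stays between two positive
constants and has no limit.

In particular the conjecture \eqref{conj} is false for every $\beta>2$. For every
$n\ge3$ it is false even among spaces of essential dimension $n$ with
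$\HH^n(X)<\infty$.
\end{cor}

\begin{proof}
For (i), let $f(1)=1$ and let $\log f$ be a piecewise linear function of
$\log\lambda$. Take its slope to be alternately $d_-/2$ and $d_+/2$, on intervals
whose lengths grow sufficiently fast. Then Theorem \ref{growth} applies.

For (ii), let $\Lambda>1$ and $f(\lambda)=\lambda^{\beta/2}\ell(\lambda)$, where $\ell$
is smooth and
$$\ell(1)=1,\qquad1\le\ell\le\Lambda,\qquad
\Big|\frac{d\log\ell}{d\log\lambda}\Big|\le\frac{\beta-2}{2}.$$
For a rapidly increasing sequence $b_i$ we can arrange that
\begin{equation}\label{ell}
\ell=1\ \text{ on }[b_i,b_i^{\,i}]\text{ for even }i,\qquad
\ell=\Lambda\ \text{ on }[b_i,b_i^{\,i}]\text{ for odd }i .
\end{equation}
The function $f$ satisfies \eqref{two} and \eqref{three} with $L=4^{\beta-1}$. So
Theorem \ref{growth} gives a space on which both $\NN(\lambda)$ and $Z(1/\lambda)$
lie between $C_1^{-1}f(\lambda)$ and $C_1f(\lambda)$, with $C_1$ independent of
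$\Lambda$. Take $\Lambda>C_1^2$.
\end{proof}

If no condition is imposed on the Hausdorff measure, the same construction lists
all possible orders of growth.

\begin{cor}
A nondecreasing function $f:[1,\infty)\to(0,\infty)$ satisfies $f\asymp\NN$ on some
compact $\RCD(K,N)$ space, for some $K$ and $N$, if and only if either
$f(\lambda)\asymp\lambda^{1/2}$ or $f$ satisfies \eqref{two} for some $L$.
\end{cor}

\begin{proof}
Necessity follows from (R6) and Lemma \ref{pack} when $n=1$, and from Proposition
\ref{nec} when $n\ge2$. A circle realises $\lambda^{1/2}$. If $f$ satisfies
\eqref{two}, take $n=2$, choose $\alpha$ with $2^{\alpha-2}\ge L$, and omit the first
term of \eqref{aj}. Then $\Theta_J=1+F_J\asymp F_J$ and $\Theta_J'\le CF_J$, and we
conclude as before.
\end{proof}

\noindent{\bf Remark}:
The dimension $N$ in our examples is large compared with $\beta$, and we have not
tried to minimise it.

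\section{\bf Application to Dixmier traces}

The failure of \eqref{conj} is not repaired by logarithmic averaging. To explain
this we recall some notions from \cite{Co}. A positive compact operator $T$ with
eigenvalues $\sigma_1\ge\sigma_2\ge\dots$ belongs to the ideal
$\mathcal L^{(1,\infty)}$ if the means
\begin{equation}\label{means}
\frac1{\log(1+J)}\sum_{j\le J}\sigma_j
\end{equation}
are bounded. A Dixmier trace $\Tr_\omega(T)$ is a dilation invariant generalised
limit of these means.

We use two known results. First, $\Tr_\omega(T)$ is independent of $\omega$ if and
only if the means \eqref{means} converge \cite{LSS}. The second is part of
Corollary 3.7 of Carey, Phillips and Sukochev \cite{CPS}. Let $B\ge0$ be bounded,
let $0\le T\in\mathcal L^{(1,\infty)}$, and suppose that $(z-1)\Tr(BT^z)$ converges
as $z\downarrow1$. Then the means \eqref{means} of $B^{1/2}TB^{1/2}$ converge to the
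same limit, which is therefore $\Tr_\omega(BT)$.

\begin{thm}
(i) Let $X$ be a compact $\RCD(K,N)$ space of essential dimension $n\le2$ with
$\HH^n(X)<\infty$. For every bounded Borel function $\phi$ and every Dixmier trace,
$$\Tr_\omega\big(\phi\,(1-\Delta)^{-n/2}\big)
=\frac{v_n}{(2\pi)^n}\int_X\phi\,d\HH^n .$$
(ii) Let $\beta>2$ and $2\le n\le\beta$. There is a compact Ricci limit space of
essential dimension $n$ with $0<\HH^\beta(X)<\infty$ on which
$(1-\Delta)^{-\beta/2}$ belongs to $\mathcal L^{(1,\infty)}$ and
$\Tr_\omega((1-\Delta)^{-\beta/2})$ depends on $\omega$.
\end{thm}

\begin{proof}
(i) By Theorem \ref{main}, $T=(1-\Delta)^{-n/2}$ lies in $\mathcal L^{(1,\infty)}$.
By linearity we may assume that $\phi\ge0$. For $z>1$,
$$\Tr(\phi T^z)=\frac1{\Gamma(nz/2)}\int_0^\infty t^{nz/2-1}e^{-t}
\int_X\phi(x)\,p_t(x,x)\,d\mu\,dt .$$
By Theorem \ref{main}, the inner integral multiplied by $(4\pi t)^{n/2}$ tends to
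$\int\phi\,d\HH^n$ as $t\to0$. Hence
$$\lim_{z\downarrow1}(z-1)\Tr(\phi T^z)
=\frac{\int\phi\,d\HH^n}{(4\pi)^{n/2}\,\Gamma(1+n/2)}
=\frac{v_n}{(2\pi)^n}\int_X\phi\,d\HH^n,$$
and the result quoted from \cite{CPS} applies.

(ii) Take the space constructed in the proof of Corollary \ref{false}(ii). Number
its eigenvalues $0=\lambda_1\le\lambda_2\le\dots$, and put
$\sigma_j=(1+\lambda_j)^{-\beta/2}$. Since $f$ is continuous,
$C_1^{-1}f(\lambda_j)\le j\le C_1f(\lambda_j)$ whenever $\lambda_j>1$. Therefore
$\log j\sim\frac\beta2\log\lambda_j$ and
$$(C_1^{-1}-o(1))\,\ell(\lambda_j)\le j\sigma_j\le C_1\,\ell(\lambda_j).$$
So the means \eqref{means} are bounded. By \eqref{ell} their lower limit is at most
$C_1$, and their upper limit is at least $\Lambda/C_1>C_1$. The assertion follows
from \cite{LSS}.
\end{proof}

\end{document}
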